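\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools,esint}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\IR}{\mathbb{R}}
\newcommand{\IN}{\mathbb{N}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Lp}{\mathrm{L}}
\newcommand{\Bes}{\dot{\mathrm{B}}^{\beta}_{p,q}}
\newcommand{\TL}{\dot{\mathrm{F}}^{\beta}_{p,q}}
\newcommand{\Zsp}{\mathrm{Z}^{p,q,r}_{\beta}}
\newcommand{\Tsp}{\mathrm{T}^{p,q,r}_{\beta}}
\newcommand{\dd}{\,\mathrm{d}}

\title[Besov spaces and Whitney averages]{A short proof of the Whitney average characterization of homogeneous Besov spaces}
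\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short and self-contained proof of the theorem of Auscher, Bechtel and Haardt that characterizes $\Bes$ by the spaces $\Zsp$, for all $0<p,q,r\le\infty$. Both inclusions follow from one mean value inequality on the upper half-space. The a priori finiteness needed for this inequality comes from Taylor's formula. The proof uses no maximal function and no earlier characterization of Besov spaces. Together with the Fefferman--Stein inequality, it also covers Triebel--Lizorkin spaces.
\end{abstract}

\maketitle

\section{Introduction}

\noindent This note concerns the description of a homogeneous Besov space through the extensions $\cE f(s,y)=(\Phi_s*f)(y)$ of its elements to the upper half-space. The kernel $\Phi$ is a Schwartz function with finitely many vanishing moments, whose Fourier transform has no zeros in some annulus. Auscher, Bechtel and Haardt \cite[Thm.~2.2]{ABH} proved that
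\[
 f\in\Bes\quad\Longleftrightarrow\quad \cE f\in\Zsp \qquad (0<p,q,r\le\infty).
\]
The space on the right measures $\Lp^r$-averages over Whitney boxes. For $p=q$ it goes back to Barton--Mayboroda \cite{BM} and Amenta \cite{Amenta}.

Descriptions by general kernels were developed by Peetre \cite{Peetre}, Triebel \cite{Triebel}, Bui--Paluszy\'nski--Taibleson \cite{BPT}, Rychkov \cite{Rychkov} and Ullrich \cite{Ullrich}. The proof in \cite{ABH} is built on this theory. It takes three results from \cite{Ullrich}: an inequality of Str\"omberg--Torchinsky type, a comparison between Peetre maximal functions, and the characterization of $\Bes$ by these maximal functions. The Whitney averages are then inserted one variable at a time. Haardt \cite{Haardt} reached the endpoint spaces $\dot{\mathrm F}^\beta_{\infty,q}$ along the same lines, and Bai, Guo and Xu \cite{BGX} treated matrix weights for $p<\infty$. We do not address these two extensions. Our question is the following.
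\begin{itemize}
 \item \emph{Can the characterization be read off from Calder\'on's reproducing formula, even for exponents below one?}
\end{itemize}
We show that it can, using only elementary tools.

\subsection{The problem of finiteness}

Calder\'on's formula bounds $|\cE f|$ by an integral of $|\cE f|$ against a kernel. Small exponents are reached from there by absorption, and the quantity to be absorbed must be known to be finite. This is a real difficulty: the Peetre maximal function of a tempered distribution can be identically infinite, which caused a gap in \cite{Rychkov}; see the discussion in \cite{Ullrich}. The remedy in \cite{Ullrich}, which stems from Str\"omberg and Torchinsky \cite{ST}, is to absorb first with decay exponents that depend on $f$, and then again with the desired ones. At coarse scales the available decay is limited by the moments of $\Phi$. Hence that argument uses finer scales only, and a separate estimate is needed to change the kernel.

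We settle finiteness at the outset. Since $f$ has finite order, all scale-invariant derivatives of $\cE f$ grow at most like \emph{one fixed} power, whatever their order. Taylor's formula therefore turns a bound on Whitney averages into a pointwise bound, with an \emph{arbitrarily small} loss in the exponent (Lemma~\ref{lem:growth}). The limited decay at coarse scales can afford such a loss. So we may absorb once, over the whole half-space and with fixed exponents. The resulting inequality (Proposition~\ref{prop:mean}) already allows a change of kernel, and it yields both inclusions.

\subsection{Roadmap and methods}

Section~\ref{sec:besov} contains the statement and its complete proof. Section~\ref{sec:TL} gives the one additional estimate needed for Triebel--Lizorkin spaces.

Most ingredients are classical. The absorption step is the one of Fefferman--Stein \cite{FS72}, Peetre \cite{Peetre} and Str\"omberg--Torchinsky \cite{ST}. Lemma~\ref{lem:kernel}(b) is the usual almost orthogonality estimate, as in \cite{FJ,Rychkov}. Our kernel is of Bergman type, and working with submultiplicative weights on the $ax+b$ group is familiar from coorbit theory \cite{FG}. Lemma~\ref{lem:growth} is an interpolation argument of Landau--Kolmogorov type. Growth rates of derivatives of regularizations are also used in the regularity theory of generalized functions; see \cite{PSV}. Our contribution is to use Lemma~\ref{lem:growth} as the source of finiteness, and so to reduce the theorem to a single inequality.

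\subsection{Notation}

Points of $\IR^{d+1}_+=\IR_+\times\IR^d$, where $\IR_+=(0,\infty)$, are written $z=(t,x)$ and $w=(s,y)$. The Whitney box and the Whitney average at $z$ are
\[
 W(z)=(t/2,t)\times B(x,t),\qquad A_rv(z)=\Big(\fint_{W(z)}|v|^r\Big)^{1/r}.
\]
Infinite exponents are understood as (essential) suprema. We put $\varphi_t=t^{-d}\varphi(\cdot/t)$ and $\widehat\varphi(\xi)=\int e^{-ix\cdot\xi}\varphi(x)\dd x$.

For $R\in\IN_0\cup\{-1,\infty\}$, let $\cS_R$ consist of the Schwartz functions whose moments of order at most $R$ vanish, so that $\cS_{-1}=\cS$. By the Hahn--Banach theorem, its dual $\cS_R'$ is $\cS'$ modulo the polynomials of degree at most $R$. We choose representatives in $\cS'$ without comment. Let $\cS_c$ be the set of $\varphi\in\cS$ for which $\widehat\varphi$ has compact support in $\IR^d\setminus\{0\}$. Two tempered distributions that agree on $\cS_c$ differ by a polynomial.

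Constants hidden in $\lesssim$ and $\simeq$ may depend on the parameters and on the kernels, but never on $f$. Constants written $C_f$ may depend on $f$ as well.

\section{Characterization of Besov spaces}\label{sec:besov}

\noindent Fix $\Lambda\in\cS_c$ such that $\widehat\Lambda$ is supported in $\{1/2\le|\xi|\le2\}$ and $\sum_{s\in2^\IZ}\widehat\Lambda(s\xi)=1$ for $\xi\ne0$.

\begin{definition}
Let $0<p,q,r\le\infty$ and $\beta\in\IR$. The spaces $\Bes$ and $\Zsp$ consist, respectively, of the $f\in\cS'_\infty$ and of the measurable functions $v$ on $\IR^{d+1}_+$ for which
\begin{align*}
 \|f\|_{\Bes}&=\Big(\sum_{s\in2^\IZ}s^{-\beta q}\|\Lambda_s*f\|_{\Lp^p}^q\Big)^{1/q},\\
 \|v\|_{\Zsp}&=\Big(\int_0^\infty\big\|A_r(s^{-\beta}v)(t,\cdot)\big\|_{\Lp^p}^q\,\frac{\mathrm dt}{t}\Big)^{1/q}
\end{align*}
are finite.
\end{definition}

\begin{theorem}[Auscher--Bechtel--Haardt]\label{thm:main}
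Let $0<p,q,r\le\infty$, $\beta\in\IR$ and $R\in\IN_0\cup\{-1\}$ with $R+1>\beta$. Let $\Phi\in\cS_R$, and suppose that $\widehat\Phi$ has no zeros in $\{\varepsilon/2<|\xi|<\varepsilon\}$ for some $\varepsilon>0$. Put
\[
 \cE f(s,y)=(\Phi_s*f)(y),\qquad X=\{f\in\cS_R':\cE f\in\Zsp\}.
\]
\begin{enumerate}
 \item[(i)] If $f\in X$, then $f\in\Bes$ and $\|f\|_{\Bes}\lesssim\|\cE f\|_{\Zsp}$.
 \item[(ii)] If $f\in\Bes$, then $Jf\coloneqq\sum_{s\in2^\IZ}\Lambda_s*f$ converges in $\cS'_R$, equals $f$ modulo polynomials, and satisfies $\|\cE Jf\|_{\Zsp}\lesssim\|f\|_{\Bes}$.
 \item[(iii)] If $f\in X$, then $\cE f=\cE Jf$.
\end{enumerate}
In particular, $\|\cE f\|_{\Zsp}\simeq\|f\|_{\Bes}$ for all $f\in X$.
\end{theorem}

\begin{remark}\label{rem:null}
The map $J$ is the usual realization of $\Bes$ in $\cS'_R$. Let $\cN\subset\cS_R'$ be the space of polynomials $P$ with $\cE P=0$. The theorem says that
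\[
 X=J(\Bes)\oplus\cN ,
\]
and that $\cN$ is the null space of the quasi-seminorm of $X$. This is the identity $X=\Bes$ of \cite{ABH}, with elements at distance zero identified. The identification cannot be omitted in general: if $R=-1$ and $\widehat\Phi(0)=0$, then the constant $1$ lies in $X$ but not in $J(\Bes)$. Compare the treatment of polynomials by Bui and Candy \cite{BC}.
\end{remark}

We treat continuous and dyadic scales together. Let $\Gamma$ be either $\IR_+$ with $\mathrm d\nu=\mathrm ds/s$, or $2^\IZ$ with the counting measure $\nu$. On $\Omega=\Gamma\times\IR^d$ we use
\[
 \mathrm d\mu(w)=s^{-d}\dd y\dd\nu(s),\qquad
 \|v\|_\Gamma=\big\|\,s^{-\beta}\|v(s,\cdot)\|_{\Lp^p}\big\|_{\Lp^q(\Gamma,\nu)}.
\]
Then $\|f\|_{\Bes}=\|\Lambda_s*f\|_{2^\IZ}$, and $\|v\|_{\Zsp}\simeq\|A_rv\|_{\IR_+}$ because $s\simeq t$ on $W(z)$. We fix once and for all
\begin{gather*}
 \sigma=R+1,\qquad \alpha=\beta-\frac dp,\qquad \eta=\frac{\sigma-\alpha}{2}>0,\\
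 \gamma=\frac12\min\{1,p,q,r\},\qquad N=\frac d\gamma+4\eta .
\end{gather*}

\subsection{A kernel on the upper half-space}

For $z,w\in\IR^{d+1}_+$ and measurable $v$ on $\Omega$, define
\begin{align*}
 K(z,w)&=\Big(\frac ts\Big)^{\sigma}\Big(\frac{s}{s+t+|x-y|}\Big)^{N},\\
 \cK_\Gamma v(z)&=\Big(\int_\Omega K(z,w)^\gamma|v(w)|^\gamma\dd\mu(w)\Big)^{1/\gamma}.
\end{align*}

\begin{lemma}\label{lem:kernel}
\begin{enumerate}
 \item[(a)] We have $K(z,z')K(z',w)\le K(z,w)$. Moreover, $K(z,w)$ changes by a bounded factor if $z$ is replaced by a point of $\overline{W(z)}$, or $w$ by a point of $\overline{W(w)}$.
 \item[(b)] For each $\Psi\in\cS_c$ there is a continuous seminorm $c(\cdot)$ on $\cS$ such that
 \[
  |(\varphi_t*\Psi_s)(x-y)|\le c(\varphi)\,s^{-d}K(z,w)\qquad(\varphi\in\cS_R).
 \]
 \item[(c)] For all $\Gamma,\Gamma'\in\{\IR_+,2^\IZ\}$ we have $\|\cK_\Gamma v\|_{\Gamma'}\lesssim\|v\|_\Gamma$.
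\end{enumerate}
\end{lemma}

\begin{proof}
(a) With $z'=(t',x')$, the first claim is the inequality
\[
 (t'+t+|x-x'|)(t'+s+|x'-y|)\ge t'(t+s+|x-y|).
\]
For the second, note that each of $s$, $t$ and $s+t+|x-y|$ changes by a bounded factor.

(b) By scaling and translation we may take $w=(1,0)$. On the support of $\widehat\Psi$, every derivative of $\xi\mapsto\widehat\varphi(t\xi)$ is bounded by a seminorm of $\varphi$ times $t^\sigma(1+t)^{-N}$. For $t\le1$ this holds because $\widehat\varphi$ vanishes to order $\sigma$ at the origin, and for $t\ge1$ because $\widehat\varphi\in\cS$. Fourier inversion and integration by parts give
\[
 |(\varphi_t*\Psi)(x)|\le c(\varphi)\,t^\sigma(1+t)^{-N}(1+|x|)^{-N}\le c(\varphi)\,t^\sigma(1+t+|x|)^{-N}.
\]

(c) Put $\kappa(\tau)=\min\{\tau,1/\tau\}^{(\sigma-\beta)\gamma}$. Since $N\gamma-d=4\eta\gamma$ and $0<\sigma-\beta\le2\eta$,
\begin{equation}\label{eq:mass}
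 \Big(\frac st\Big)^{\beta\gamma}\int_{\IR^d}K(z,w)^\gamma\,\frac{\mathrm dy}{s^d}
 \simeq\Big(\frac ts\Big)^{(\sigma-\beta)\gamma}\Big(1+\frac ts\Big)^{-4\eta\gamma}\le\kappa(t/s).
\end{equation}
Minkowski's and Young's inequalities in $\Lp^{p/\gamma}$ yield
\[
 \big(t^{-\beta}\|\cK_\Gamma v(t,\cdot)\|_{\Lp^p}\big)^\gamma\lesssim\int_\Gamma\kappa(t/s)\,\big(s^{-\beta}\|v(s,\cdot)\|_{\Lp^p}\big)^\gamma\dd\nu(s).
\]
The integrals of $\kappa(t/s)$ in either variable, over $\IR_+$ or over $2^\IZ$, are uniformly bounded. By Schur's test, this kernel maps $\Lp^{q/\gamma}(\Gamma)$ boundedly into $\Lp^{q/\gamma}(\Gamma')$.
\end{proof}

\subsection{From averages to pointwise growth}

For $z\in\Omega$ and $0<\delta\le1/4$, let $D_\delta(z)=\{w\in\Omega:|w-z|<\delta t\}$. This is a Euclidean ball of dimension $d+1$ if $\Gamma=\IR_+$, and it is $\{t\}\times B(x,\delta t)$ if $\Gamma=2^\IZ$. Averages over it refer to Lebesgue measure of the respective dimension. We measure growth by
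\[
 \rho(z)=\frac{(1+t+|x|)^2}{t}\ \ge\ \max\{t,\,1/t,\,1+|x|\}.
\]

\begin{lemma}\label{lem:growth}
Let $\Theta\in\cS$, $f\in\cS'$ and $u(s,y)=(\Theta_s*f)(y)$. Suppose that
\begin{equation}\label{eq:local}
 \Big(\fint_{D_{1/4}(z)}|u|^\gamma\Big)^{1/\gamma}\le C_f\,t^\alpha\qquad(z\in\Omega).
\end{equation}
Then $|u(z)|\le C_f\,t^\alpha\rho(z)^\eta$ for all $z\in\Omega$.
\end{lemma}

\begin{proof}
As $f$ is tempered, there is an $m$ with $|f(\psi)|\le C_f\max_{|k|\le m}\|(1+|\cdot|)^m\partial^k\psi\|_\infty$ for all $\psi\in\cS$. Hence, for every $\theta\in\cS$,
\[
 |(\theta_s*f)(y)|\le C_{f,\theta}\,s^{-d}(1+1/s)^m(1+s)^m(1+|y|)^m\le C_{f,\theta}\,\rho(w)^L,
\]
where $L=d+2m$. By induction, each partial derivative of order $n$ of $(s,y)\mapsto\Theta_s(y)$ has the form $s^{-n}\theta_s(y)$ with $\theta\in\cS$. Therefore
\[
 |\nabla^n_{s,y}u(w)|\le C_{f,n}\,s^{-n}\rho(w)^L,\qquad\text{with $L$ independent of $n$.}
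\]

Fix $z\in\Omega$, and let $Q$ be the Taylor polynomial of $u$ at $z$ of degree less than $n$. On $D_\delta(z)$ we have $s\simeq t$ and $\rho(w)\simeq\rho(z)$, so $|u-Q|\le C_{f,n}\delta^n\rho(z)^L$ there. Polynomials of degree less than $n$ form a finite-dimensional space. By scaling, their value at the center of a ball is thus controlled by their $\Lp^\gamma$-average over the ball. With \eqref{eq:local} we get
\[
 |u(z)|^\gamma=|Q(z)|^\gamma\le C_n\fint_{D_\delta(z)}|Q|^\gamma
 \le C_{f,n}\Big(\delta^{-d-1}t^{\alpha\gamma}+\big(\delta^n\rho(z)^L\big)^\gamma\Big).
\]
Take $\delta=\frac14\rho(z)^{-\eta\gamma/(d+1)}$ and a fixed $n\ge(d+1)(L+|\alpha|)/(\eta\gamma)$. The first term is then a multiple of $(t^\alpha\rho(z)^\eta)^\gamma$. The second is no larger, since $\delta^n\rho(z)^L\le\rho(z)^{-|\alpha|}\le t^\alpha$.
\end{proof}

\subsection{The mean value inequality}

From now on, $(\Gamma,\Theta)$ is either $(\IR_+,\Phi)$ or $(2^\IZ,\Lambda)$. In both cases $\Theta\in\cS_R$, and there is a $\Psi\in\cS_c$ with
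\begin{equation}\label{eq:calderon}
 \int_\Gamma\widehat\Psi(s\xi)\,\widehat\Theta(s\xi)\dd\nu(s)=1\qquad(\xi\ne0).
\end{equation}
In the first case, take $\widehat\Psi(\xi)=\chi(|\xi|)/\widehat\Phi(\xi)$, where $\chi\in C_c^\infty(\varepsilon/2,\varepsilon)$ has $\int\chi(s)\dd s/s=1$. In the second, take $\widehat\Psi=1$ on the support of $\widehat\Lambda$.

If $P$ is a polynomial and $\varphi\in\cS_R$, then $(\varphi_t*P)(x)=\int\varphi(y)P(x-ty)\dd y$ is a polynomial in $t$ that is divisible by $t^\sigma$. Consequently,
\begin{equation}\label{eq:poly}
 (\varphi_t*P)(x)=o(t^\sigma)\text{ as }t\to\infty\text{ in }\Gamma
 \quad\Longrightarrow\quad(\varphi_t*P)(x)=0\text{ for all }t>0.
\end{equation}

\begin{proposition}\label{prop:mean}
Let $f\in\cS'$, and suppose that $u(s,y)=(\Theta_s*f)(y)$ satisfies \eqref{eq:local}. Then
\[
 f_0=\int_\Gamma\Psi_s*u(s,\cdot)\dd\nu(s)
\]
converges in $\cS'_R$ and equals $f$ modulo polynomials. For every $\varphi\in\cS_R$,
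\begin{equation}\label{eq:mean}
 |(\varphi_t*f_0)(x)|\lesssim c(\varphi)\,\cK_\Gamma u(t,x)\qquad\big((t,x)\in\IR^{d+1}_+\big).
\end{equation}
Moreover, for fixed $x$, both $(\varphi_t*f_0)(x)$ and $u(t,x)$ are $o(t^\sigma)$ as $t\to\infty$ in $\Gamma$.
\end{proposition}

\begin{proof}
Put $I(z)=\int_\Omega K(z,w)|u(w)|\dd\mu(w)$.

\medskip\noindent\textbf{Step 1: $I$ is finite.}
Let $z_0=(1,0)$. Since $\alpha=\sigma-2\eta$ and $N\ge d+4\eta$, Lemma~\ref{lem:growth} gives
\[
 \int_{\IR^d}K(z_0,w)|u(w)|\,\frac{\mathrm dy}{s^d}
 \le C_f\int_{\IR^d}\frac{s^{N-d-3\eta}\dd y}{(1+s+|y|)^{N-2\eta}}
 \le C_f\min\{s,1/s\}^\eta .
\]
Thus $I(z_0)<\infty$. By Lemma~\ref{lem:kernel}(a), $K(z_0,z)I(z)\le I(z_0)$, so $I$ is finite everywhere. As $t\to\infty$, the function $t^{-\sigma}K((t,x),w)$ decreases to $0$, and dominated convergence shows that $I(t,x)=o(t^\sigma)$. Lemma~\ref{lem:growth} also gives $u(t,x)=O(t^{\alpha+\eta})=o(t^\sigma)$.

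\medskip\noindent\textbf{Step 2: Reproduction.}
For $\varphi\in\cS_R$, Lemma~\ref{lem:kernel}(b) yields
\[
 \int_\Gamma\int_{\IR^d}|(\varphi_t*\Psi_s)(x-y)|\,|u(s,y)|\dd y\dd\nu(s)\le c(\varphi)I(t,x).
\]
So the integral defining $f_0$ converges absolutely against test functions in $\cS_R$, it defines an element of $\cS'_R$, and
\begin{equation}\label{eq:linear}
 |(\varphi_t*f_0)(x)|\le c(\varphi)I(t,x).
\end{equation}
In particular, $(\varphi_t*f_0)(x)=o(t^\sigma)$. If $\varphi\in\cS_c$, then \eqref{eq:calderon} gives $\varphi=\int_\Gamma\varphi*\Psi_s*\Theta_s\dd\nu(s)$, with a continuous $\cS$-valued integrand that has compact support in $s$. Hence $\varphi*f=\varphi*f_0$, and $P=f-f_0$ is a polynomial. Now $\Theta_t*P=u(t,\cdot)-\Theta_t*f_0$ is pointwise $o(t^\sigma)$, so it vanishes by \eqref{eq:poly}. Taking $\varphi=\Theta$ in \eqref{eq:linear}, we obtain $|u|\le c(\Theta)I$ on $\Omega$.

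\medskip\noindent\textbf{Step 3: Absorption.}
For $z\in\IR^{d+1}_+$ and $w\in\Omega$, the last bound and Lemma~\ref{lem:kernel}(a) give
\[
 K(z,w)|u(w)|\le c(\Theta)\int_\Omega K(z,w)K(w,w')|u(w')|\dd\mu(w')\le c(\Theta)I(z).
\]
The integrand of $I(z)$ is therefore bounded by $c(\Theta)I(z)$, whence
\[
 I(z)\le\big(c(\Theta)I(z)\big)^{1-\gamma}\,\cK_\Gamma u(z)^\gamma .
\]
As $I(z)$ is finite, $I(z)\le c(\Theta)^{1/\gamma-1}\cK_\Gamma u(z)$. With \eqref{eq:linear}, this proves \eqref{eq:mean}.
\end{proof}

The constants $C_f$ entered only through qualitative statements. They do not appear in \eqref{eq:mean}.

\subsection{Proof of Theorem~\ref{thm:main}}

We apply Proposition~\ref{prop:mean} twice, exchanging the roles of $\Phi$ and $\Lambda$.

\medskip\noindent\textbf{Step 1: Proof of (i).}
Let $f\in X$, $(\Gamma,\Theta)=(\IR_+,\Phi)$ and $u=\cE f$. For every $z'$ in the box $E=(5t/4,3t/2)\times B(x,t)$ we have $D_{1/4}(z)\subset W(z')$, with comparable volumes. So the left-hand side of \eqref{eq:local} is $\lesssim A_ru(z')$ for all $z'\in E$. Since $\|\mathbf 1_E\|_{\IR_+}\simeq t^{-\alpha}$ and $\|A_ru\|_{\IR_+}<\infty$, condition \eqref{eq:local} holds.

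Next, $A_\gamma u(w')^\gamma\simeq\int_{W(w')}|u|^\gamma\dd\mu$, and $\mu\{w':w\in W(w')\}=|B(0,1)|\log2$ for every $w$. By Tonelli's theorem, Lemma~\ref{lem:kernel}(a) and Jensen's inequality,
\[
 \cK_{\IR_+}u\simeq\cK_{\IR_+}(A_\gamma u)\le\cK_{\IR_+}(A_ru).
\]
As $\Lambda_t*f=\Lambda_t*f_0$, inequality \eqref{eq:mean} with $\varphi=\Lambda$ and Lemma~\ref{lem:kernel}(c) give
\[
 \|f\|_{\Bes}\lesssim\|\cK_{\IR_+}(A_ru)\|_{2^\IZ}\lesssim\|A_ru\|_{\IR_+}\simeq\|\cE f\|_{\Zsp}.
\]

\medskip\noindent\textbf{Step 2: Proof of (ii).}
Let $f\in\Bes$, $(\Gamma,\Theta)=(2^\IZ,\Lambda)$ and $u(s,y)=(\Lambda_s*f)(y)$. Condition \eqref{eq:local} follows from H\"older's inequality and $\|u(t,\cdot)\|_{\Lp^p}\le t^\beta\|f\|_{\Bes}$. Since $\Psi*\Lambda=\Lambda$, we have $f_0=Jf$. Inequality \eqref{eq:mean} with $\varphi=\Phi$ reads $|\cE Jf|\lesssim\cK_{2^\IZ}u$. By Lemma~\ref{lem:kernel}(a), the same bound holds for $A_r(\cE Jf)$. Lemma~\ref{lem:kernel}(c) now gives
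\[
 \|\cE Jf\|_{\Zsp}\lesssim\|\cK_{2^\IZ}u\|_{\IR_+}\lesssim\|u\|_{2^\IZ}=\|f\|_{\Bes}.
\]

\medskip\noindent\textbf{Step 3: Proof of (iii).}
Let $f\in X$. By (i) and (ii), $f-Jf$ is a polynomial. The last assertion of Proposition~\ref{prop:mean}, in the settings of Steps 1 and 2 respectively, shows that $\cE f(t,x)$ and $\cE Jf(t,x)$ are $o(t^\sigma)$ as $t\to\infty$ in $2^\IZ$. By \eqref{eq:poly}, they coincide. \qed

\section{Characterization of Triebel--Lizorkin spaces}\label{sec:TL}

\noindent Let $p<\infty$, and reverse the order of integration in $\|\cdot\|_\Gamma$:
\[
 \|v\|_\Gamma^\ast=\big\|\,\|s^{-\beta}v(s,\cdot)\|_{\Lp^q(\Gamma,\nu)}\big\|_{\Lp^p}.
\]
Then $\|f\|_{\TL}=\|\Lambda_s*f\|^\ast_{2^\IZ}$, and the tent space of \cite{ABH}, which agrees with that of Huang \cite{Huang}, has quasi-norm $\|v\|_{\Tsp}\simeq\|A_rv\|^\ast_{\IR_+}$. We recover \cite[Thm.~2.4]{ABH} with the help of one external result, the Fefferman--Stein inequality \cite{FS71}: the Hardy--Littlewood maximal operator $\cM$ is bounded on $\Lp^a(\IR^d;\ell^b)$ for $1<a<\infty$ and $1<b\le\infty$.

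\begin{theorem}
For $p<\infty$, Theorem~\ref{thm:main} remains true with $\TL$ and $\Tsp$ in place of $\Bes$ and $\Zsp$.
\end{theorem}

\begin{proof}
Condition \eqref{eq:local} is verified as before, because $\|\mathbf 1_E\|^\ast_{\IR_+}\simeq t^{-\alpha}$ and $\|\Lambda_t*f\|_{\Lp^p}\le t^\beta\|f\|_{\TL}$ for $t\in2^\IZ$. It remains to prove Lemma~\ref{lem:kernel}(c) for the new quasi-norms. For $\lambda\in2^\IZ$, put
\[
 g_\lambda(y)=\int_{\Gamma\cap(\lambda/2,\lambda]}|s^{-\beta}v(s,y)|^\gamma\dd\nu(s).
\]
By Lemma~\ref{lem:kernel}(a), we may replace $s$ by $\lambda$ in $K(z,w)$ when $\lambda/2<s\le\lambda$. Since $K$ is radially decreasing in $x-y$, estimate \eqref{eq:mass} gives
\[
 \big(t^{-\beta}\cK_\Gamma v(t,x)\big)^\gamma\lesssim\sum_{\lambda\in2^\IZ}\kappa(t/\lambda)\,\cM g_\lambda(x).
\]
Schur's test in the scale variable, the Fefferman--Stein inequality and H\"older's inequality yield, in this order,
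\[
 \big(\|\cK_\Gamma v\|^\ast_{\Gamma'}\big)^\gamma
 \lesssim\|(\cM g_\lambda)_\lambda\|_{\Lp^{p/\gamma}(\ell^{q/\gamma})}
 \lesssim\|(g_\lambda)_\lambda\|_{\Lp^{p/\gamma}(\ell^{q/\gamma})}
 \lesssim\big(\|v\|^\ast_\Gamma\big)^\gamma .\qedhere
\]
\end{proof}

\begin{remark}
For $\beta<0$ one may take $R=-1$ and the heat kernel $\Phi$, so that $\cE f(t,\cdot)=e^{t^2\Delta}f$. Here $\cN=\{0\}$, since $e^{t^2\Delta}P\to P$ as $t\to0$. This gives the Gauss--Weierstrass characterizations of \cite[Prop.~2.6]{ABH} as identities of subsets of $\cS'$.
\end{remark}

\end{document}
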